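\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theor}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\II}{\mathcal I}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\st}{\tilde{\sigma}}
\numberwithin{equation}{section}

\begin{document}

\title{The equations of binary forms with a triple root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal generators of the homogeneous ideal of binary forms of degree $n$ with a triple root are determined for every $n$. The space of generators of each degree is described as an $\SL_2$-module, and an explicit minimal generating set is constructed. Generators of degree $d$ exist exactly when $2\lfloor (n-1)/2\rfloor\leq d\leq 6(n-1)/5$ and $5d\neq 6n-7$.
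\end{abstract}

\maketitle

\section{Introduction}

\noindent This article solves, for triple roots, the classical problem of finding the equations satisfied by binary forms with a root of prescribed multiplicity. Let $V_n$ be the space of complex binary forms of degree $n\geq 3$, let $S=\CC[V_n]$, and let $J\subset S$ be the ideal of all polynomials that vanish on the forms with a root of multiplicity at least three. We determine the space $J_d/S_1J_{d-1}$ of minimal generators of $J$ of degree $d$, for all $n$ and $d$.

For a double root the corresponding ideal is generated by the discriminant. The question of what takes the place of the discriminant at higher multiplicities was raised in 1857 by Cayley \cite{Cay}, who ascribed it to Sylvester and worked out the cases of quartics and quintics. Accounts of the problem are given in \cite{Chi}, in \cite[Section 1]{KMSV} and in \cite[Section 3]{LS}.

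The known results are of two kinds. Results of the first kind describe the ideal as a vector space. Weyman \cite{W2} studied its Hilbert function, Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} found a linear basis in terms of Jack polynomials, and Chipalkatti \cite{Chi} expressed each graded piece as the cohomology of a complex of $\SL_2$-modules. For triple roots, a basis made of Pfaffians was found by Read and Rezayi \cite{RR} in their work on the Moore--Read quantum Hall state \cite{MR}. None of these descriptions tells which elements are needed to generate the ideal.

Results of the second kind concern generators. Weyman \cite{W1} proved that degrees at most four suffice when the multiplicity is at least $\lfloor n/2\rfloor+2$. Raicu, Sam, Weyman and Yang \cite{RSWY} recently found the ideal of a different stratum of the discriminant, the variety of powers of forms. A fixed multiplicity and a growing $n$ fall outside these results. For triple roots, the only cases in which we have found the minimal generators in the literature are $n\leq 7$; they are listed in \cite[Table 1]{LS}.

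Our answer is the following. Put
\[
j=d-n+2,\qquad p=n+4-5j=6n-6-5d .
\]
Then there is an isomorphism of $\SL_2$-modules (Theorem \ref{t:main})
\begin{equation}\label{eq:main}
J_d/S_1J_{d-1}\;\cong\;\bigoplus_{i=0}^{j}\;\bigoplus_{\substack{a,b\geq 0\\ 2a+b=p-3i}}
\Sym^{j-i}V_p\otimes \Sym^{a}V_{2i}\otimes \ext^{b}V_{i-1}.
\end{equation}
In particular, the generators fill an interval of degrees that runs from about $n$ to about $6n/5$. Theorem \ref{t:explicit} lists a minimal generating set.

The proof treats all $n$ at once. We fix $j$ and realize the spaces $J_{n-2+j}$ inside an algebra of antisymmetric rational functions with the wedge product. Their duals add up to the module of sections of a vector bundle on $V_{2j}$, whose fibres are fermionic Fock spaces of dimension $2^j$. Thus the degree of the form and the degree of the equation exchange roles. Exchanges of this type, related to Hermite reciprocity, were applied to syzygies in \cite{AFPRW} and \cite{RSWY}. The fibres of our bundle are the spinor spaces of Nayak and Wilczek \cite{NW}, and we define them by a residue recursion of the kind satisfied by form factors \cite{Sm}.

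The new step is the analysis of this bundle along the discriminant of $V_{2j}$. The minimal generators are dual to the sections that annihilate a subbundle of half rank there. Restricting such a section to the discriminant produces a section of the same kind, with $(n,j)$ replaced by $(n-5,j-1)$. This replacement does not change $p$, and it turns the sum of the spaces of generators with a given $p$ into a module over the polynomial ring $\Sym V_p$. We prove that this module is free. The proof uses only that the singularities of the discriminant in codimension one are nodes and cusps.

Two questions are left open. We do not compute the syzygies among the generators of $J$. We also do not treat roots of multiplicity four or more, for which the Pfaffian description used here is not available.

\medskip
\noindent Section \ref{s:pre} fixes notation and gives a criterion for a function to be regular on the discriminant. Section \ref{s:wedge} recalls, with a proof, the Pfaffian description of $J$. The Fock bundle is introduced in Section \ref{s:fock}. In Section \ref{s:bos} we construct the action of $\Sym V_p$ and show that it is free. The minimal generators are obtained in Section \ref{s:gen}.

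\section{Preliminaries}\label{s:pre}

\subsection{Preliminaries on binary forms}\label{sec:forms}
We write $V_d$ for the space of homogeneous polynomials of degree $d$ in $z=(x,y)\in\CC^2$, and put $V_d=0$ for $d<0$. Every finite-dimensional $\SL_2$-module is completely reducible and isomorphic to its dual. For $z=(x,y)$ and $w=(x',y')$ let
\[
(zw)=xy'-yx',\qquad \ell_w(z)=(zw).
\]
In local computations we use the affine coordinate $z=(x,1)$, so that $\ell_{(t,1)}=x-t$.

Evaluation on the product $\ell_{z_1}\cdots\ell_{z_n}$ identifies $S_d$ with the space of symmetric polynomials in $z_1,\dots,z_n\in\CC^2$ that are homogeneous of degree $d$ in each $z_a$. The subspace $J_d$ consists of those that vanish for $z_1=z_2=z_3$. The space $S_1$ is spanned by the products $\prod_a(z_aw)$ with $w\in\CC^2\setminus\{0\}$.

\subsection{Preliminaries on the discriminant}\label{sec:disc}
For $j\geq 1$ let $\delta_j$ be the discriminant of the form $f=\sum_r a_rx^{2j-r}y^r\in V_{2j}$. It is an irreducible polynomial of degree $4j-2$, and its zero set is
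\[
D=\{\,\ell_w^2g \mid w\in\CC^2\setminus\{0\},\ g\in V_{2j-2}\,\}.
\]
For the lexicographic order with $a_0>a_1>\cdots$, the leading monomial of $\delta_j$ is $(a_0a_{2j})^{2j-1}$. Indeed, every monomial of $\delta_j$ has index sum $2j(2j-1)$. Hence it contains $a_0$ at most $2j-1$ times, with equality only for $(a_0a_{2j})^{2j-1}$. This monomial does occur, since $x^{2j}+y^{2j}$ has distinct roots.

\begin{lemma}\label{l:descent}
Let $j\geq 2$, and let $s(w,g)$ be a regular function on $(\CC^2\setminus\{0\})\times V_{2j-2}$ such that
\begin{itemize}
\item[(a)] $s(tw,t^{-2}g)=s(w,g)$ for all $t\in\CC^{\times}$;
\item[(b)] $s(w,\ell_v^2h)=s(v,\ell_w^2h)$ for $(vw)\neq 0$ and $0\neq h\in V_{2j-4}$;
\item[(c)] $s$ is divisible by $g(w)^2$.
\end{itemize}
Then $s(w,g)=P(\ell_w^2g)$ for a polynomial $P$ on $V_{2j}$.
\end{lemma}
\begin{proof}
By (a), $s$ is a regular function on the smooth variety $\widetilde D$ of pairs $([w],f)$ such that $\ell_w^2$ divides $f$. The projection $\widetilde D\to D$ is birational, and it is finite over $D\setminus\{0\}$. So $s$ is a rational function on $D$, and we have to show that it is regular. Since $D$ is a hypersurface, it satisfies Serre's condition $S_2$, and we may remove from $D$ a closed subset of codimension two. This leaves the forms whose multiple roots are one double root, two double roots, or one triple root.

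Regularity at such a form can be checked in analytic coordinates, and we may assume that its roots are finite. We take the coordinates given by the factorization of nearby forms into coprime factors.

At a form with one double root, $\widetilde D\to D$ is a local isomorphism.

At a form with two double roots, $D$ is the union of two smooth branches meeting transversally, and $\widetilde D$ is their disjoint union. By (b) the two functions given by $s$ agree on the intersection of the branches, so they glue.

Near a form with a triple root, write
\[
f=\bigl((x-c)^3+\alpha(x-c)+\beta\bigr)h(x),\qquad h(c)\neq 0 .
\]
Then $\widetilde D$ has coordinates $t,c,h$, where $\alpha=-3t^2$, $\beta=2t^3$, and the double root is $c+t$. Here $g(w)=3t\,h(c+t)$, so $s$ is divisible by $t^2$ by (c). Any such function is a holomorphic function of $t^2,t^3,c,h$.
\end{proof}

\section{The Wedge Product}\label{s:wedge}

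\subsection{Definition of the wedge product}
Fix an integer $j$. Consider antisymmetric rational functions of $z_1,\dots,z_n\in\CC^2$ that are homogeneous of degree $j-1$ in each variable. The \emph{wedge product} of such functions $\phi$ and $\psi$, in $m$ and $n$ variables, is
\[
(\phi\wedge\psi)(z_1,\dots,z_{m+n})=\sum_{|A|=m}\pm\,\phi(z_A)\,\psi(z_{A^c}),
\]
where the sign is that of the shuffle $(A,A^c)$. This product is associative and supercommutative. The polynomial functions form the exterior algebra $\ext V_{j-1}$.

Let $\Delta_n=\prod_{a<b}(z_az_b)$. For $n\geq 0$ let $W^j_n$ be the space of those $\phi(z_1,\dots,z_n)$ for which $\Delta_n\phi$ is a polynomial vanishing for $z_1=z_2=z_3$. The vanishing condition is empty if $n\leq 2$. Put $W^j=\bigoplus_nW^j_n$. By Section \ref{sec:forms}, multiplication by $\Delta_n$ is an isomorphism
\begin{equation}\label{eq:WJ}
W^j_n\cong J_{n-2+j}\qquad(n\geq 3).
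\end{equation}

For $w\neq 0$ define
\[
(\mu_w\phi)(z_1,\dots,z_n)=\phi(z_1,\dots,z_n)\prod_{a}(z_aw).
\]
The map $\mu_w$ sends $W^{j-1}_n$ to $W^j_n$ and respects wedge products. Under (\ref{eq:WJ}), with $d=n-2+j$, we have
\begin{equation}\label{eq:gens}
J_d/S_1J_{d-1}\cong W^j_n\Big/\sum_{w}\mu_wW^{j-1}_n .
\end{equation}

\subsection{Residues and Pfaffians}
Let $\phi\in W^j_n$ with $n\geq 2$, and let $\Psi=\Delta_n\phi$. The \emph{residue} of $\phi$ is
\[
(R\phi)(z;z_3,\dots,z_n)=\bigl((z_1z_2)\phi\bigr)\big|_{z_1=z_2=z}
=\frac{\Psi(z,z,z_3,\dots,z_n)}{\Delta_{n-2}(z_3,\dots,z_n)\prod_{a\geq 3}(zz_a)^2}.
\]
We put $R=0$ on $W^j_0$ and $W^j_1$. Differentiate the identity $\Psi(z,z,z,\dots)=0$ and use the symmetry of $\Psi$. This shows that $\Psi(z,z,z_3,\dots)$ is divisible by $(zz_3)^2$, and hence by every $(zz_a)^2$. The quotient still vanishes when three of $z_3,\dots,z_n$ coincide. Therefore
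\[
R:W^j_n\rightarrow V_{2j}\otimes W^j_{n-2}.
\]
The kernel of $R$ consists of the polynomial functions, that is, it equals $\ext^nV_{j-1}$. It follows that $W^j_n=0$ for $j<0$ and $n\geq 1$. From now on $j\geq 0$.

For $f\in V_{2j}$ let $\hat f(z_1,z_2)$ be the polarization of $f$. It is symmetric, has degree $j$ in each variable, and satisfies $\hat f(z,z)=f(z)$. Put
\[
K_f=\frac{\hat f(z_1,z_2)}{(z_1z_2)}\in W^j_2 .
\]
Then $RK_f=f$, and the wedge power $K_f^a$ is $a!$ times the Pfaffian of the matrix $\bigl(K_f(z_r,z_s)\bigr)$ of size $2a$. The next proposition is the description of Read and Rezayi \cite{RR}. We prove it with a filtration of the type introduced by Feigin and Stoyanovsky \cite{FS}.

\begin{propos}\label{p:pf}
The space $W^j$ is closed under the wedge product, and $R$ is a derivation of it. The assignments $f\mapsto K_f$ and $\xi\mapsto\xi$ define an isomorphism of algebras $\Sym V_{2j}\otimes\ext V_{j-1}\rightarrow W^j$. In particular,
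\begin{equation}\label{eq:pf}
W^j_n\cong\bigoplus_{2a+b=n}\Sym^aV_{2j}\otimes\ext^bV_{j-1}.
\end{equation}
\end{propos}
\begin{proof}
A product $K_{f_1}\wedge\dots\wedge K_{f_a}\wedge\xi$ with $\xi\in\ext^bV_{j-1}$ is a sum of fractions. The denominator of each fraction is a product of brackets of disjoint pairs of variables. After multiplication by $\Delta_n$, each fraction becomes a polynomial divisible by at least two of $(z_1z_2)$, $(z_1z_3)$, $(z_2z_3)$. So the product lies in $W^j_n$. In any wedge product, only the terms that put $z_1$ and $z_2$ into the same factor have a pole at $z_1=z_2$. Hence $R$ obeys the Leibniz rule.

Let $F_a\subset W^j_n$ be the kernel of the iterated residue $R^{a+1}$. Since $\phi$ is invariant under permutations of pairs of variables, $R^a\phi$ is symmetric in its $a$ factors $V_{2j}$. Thus $R^a$ embeds $F_a/F_{a-1}$ into $\Sym^aV_{2j}\otimes\ext^{n-2a}V_{j-1}$. The element $K_f^a\wedge\xi$ lies in $F_a$, and $R^a$ maps it to $a!\,f^{\otimes a}\otimes\xi$. So the summand of (\ref{eq:pf}) with index $a$ maps isomorphically onto $F_a/F_{a-1}$.
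\end{proof}

\section{The Fock Bundle}\label{s:fock}

\subsection{Definition of the Fock bundle}\label{sec:bundle}
For $f\in V_{2j}$ let
\[
\PP_f=\Bigl\{\phi=(\phi_n)\in\prod_{n\geq 0}W^j_n\;\Big|\;R\phi_{n+2}=f\otimes\phi_n\ \text{ for all }n\Bigr\}.
\]
Let $K\in W^j_2$ be any element with $RK=f$. By the Leibniz rule, $\phi\in\PP_f$ if and only if $R(e^{-K}\wedge\phi)=0$. Hence
\begin{equation}\label{eq:fibre}
\PP_f=e^{K}\wedge\ext V_{j-1}.
\end{equation}
The choice $K=K_f$ makes the spaces $\PP_f$ into a trivial vector bundle of rank $2^j$ on $V_{2j}$. We call it the \emph{Fock bundle}, and we always use this trivialization. The polynomial sections of the dual bundle form the free module
\[
\MM^j=\CC[V_{2j}]\otimes(\ext V_{j-1})^{*}.
\]
The value of a section $\sigma$ at $f$ is denoted by $\sigma_f\in\PP_f^{*}$.

For $t\in\CC^\times$ put $t\cdot\phi=(t^n\phi_n)$. This maps $\PP_f$ to $\PP_{t^2f}$. We say that $\sigma$ has \emph{weight} $n$ if $\sigma_{t^2f}(t\cdot\phi)=t^n\sigma_f(\phi)$. The sections of weight $n$ form the subspace
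\[
\MM^j_n=\bigoplus_{2a+b=n}\CC[V_{2j}]_a\otimes(\ext^bV_{j-1})^{*}.
\]
A linear functional $\sigma$ on $W^j_n$ defines a section of weight $n$ by $\sigma_f(\phi)=\sigma(\phi_n)$. For $\xi\in\ext^{n-2a}V_{j-1}$ we have $\sigma_f(e^{K_f}\wedge\xi)=\sigma(K_f^a\wedge\xi)/a!$. So Proposition \ref{p:pf} gives an isomorphism
\begin{equation}\label{eq:dual}
(W^j_n)^{*}\cong\MM^j_n ,
\end{equation}
which we treat as an identification. In particular, the components $\phi_n$ of the elements of all the fibres $\PP_f$ span $W^j_n$.

Let $j\geq 1$. Since $R\mu_w=(\ell_w^2\otimes\mu_w)R$, the map $\mu_w$ sends $\PP_g$ to $\PP_{\ell_w^2g}$ for every $g\in V_{2j-2}$. Define a graded submodule of $\MM^j$ by
\[
\II^j=\{\,\sigma\in\MM^j\mid\sigma_{\ell_w^2g}\circ\mu_w=0\ \text{ for all }w\neq 0\text{ and }g\in V_{2j-2}\,\}.
\]
Then $\II^j_n$ is the annihilator of $\sum_w\mu_wW^{j-1}_n$. By (\ref{eq:gens}),
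\begin{equation}\label{eq:I}
(J_d/S_1J_{d-1})^{*}\cong\II^j_n\qquad(n\geq 3,\ j=d-n+2\geq 1).
\end{equation}

\subsection{The Fock bundle over the discriminant}
An element of $W^j_{n+1}$ has poles only along the diagonals. So its first variable may be set equal to any $w\neq 0$, and we can define the rational functions
\[
(\iota_w\phi)_n=\phi_{n+1}(w,z_1,\dots,z_n),\qquad
(\nu_w\phi)_n=\frac{\phi_{n+1}(w,z_1,\dots,z_n)}{\prod_a(z_aw)}.
\]
The map $\iota_w$ is an odd derivation for the wedge product. Comparing degrees, we find
\begin{equation}\label{eq:hom}
\nu_w(t\cdot\phi)=t\,(t\cdot\nu_w\phi),\qquad\nu_{tw}(t\cdot\phi)=t^j\,\nu_w\phi .
\end{equation}

\begin{lemma}\label{l:exact}
Let $j\geq 1$. Over $(\CC^2\setminus\{0\})\times V_{2j-2}$ there is an exact sequence of vector bundles
\[
0\rightarrow\PP_g\xrightarrow{\ \mu_w\ }\PP_{\ell_w^2g}\xrightarrow{\ \nu_w\ }\PP_g\rightarrow 0 .
\]
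If $\eta\in V_{j-1}$ and $\eta(w)=1$, then $\psi\mapsto\eta\wedge\mu_w\psi$ is a right inverse of $\nu_w$.
\end{lemma}
\begin{proof}
Let $f=\ell_w^2g$. Apply (\ref{eq:fibre}) with $K=\mu_wK_g$, and use $V_{j-1}=\ell_wV_{j-2}\oplus\CC\eta$. This gives
\[
\PP_f=\mu_w\PP_g\oplus(\eta\wedge\mu_w\PP_g).
\]
We have $\iota_w\mu_w=0$, and therefore $\iota_w(\eta\wedge\mu_w\psi)=\mu_w\psi$. This proves the statements on each fibre. The difference $\mu_wK_g-K_f\in\ext^2V_{j-1}$ is polynomial in $(w,g)$, and locally $\eta$ can be chosen to depend regularly on $w$. So the decomposition above, and with it both maps, are regular in $(w,g)$.
\end{proof}

\begin{lemma}\label{l:comm}
Let $j\geq 2$, $(vw)\neq 0$ and $h\in V_{2j-4}$. Then
\[
\nu_v\nu_w=\nu_w\nu_v\ \text{ on }\PP_{\ell_v^2\ell_w^2h},\qquad
\nu_w\mu_v=(wv)\,\mu_v\nu_w\ \text{ on }\PP_{\ell_w^2h}.
\]
\end{lemma}
\begin{proof}
By the definition of $\nu$,
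\[
(\nu_v\nu_w\phi)_n=\frac{\phi_{n+2}(w,v,z_1,\dots,z_n)}{(vw)\prod_a(z_av)(z_aw)}.
\]
Both the numerator and the denominator change sign when $v$ and $w$ are exchanged. The second relation is read off from the definitions.
\end{proof}

\begin{lemma}\label{l:simple}
Let $w$ be a simple root of $g$. Then $\iota_w$ is injective on $\PP_g$.
\end{lemma}
\begin{proof}
We may take $w=(0,1)$ and use affine coordinates. Suppose that $\psi\in\PP_g$ and $\iota_w\psi=0$. Fix $n\geq 0$ and generic values $u=(u_1,\dots,u_n)$. The function
\[
Q(x_1,x_2)=(x_1-x_2)\,\psi_{n+2}(x_1,x_2,u)
\]
is symmetric and regular near the origin. It vanishes for $x_1=0$, so it is divisible by $x_1x_2$. Hence $Q(x,x)=g(x)\psi_n(u)$ vanishes to second order at $x=0$. As the root is simple, $\psi_n(u)=0$.
\end{proof}

\section{The Action of Bosons}\label{s:bos}

\subsection{Definition of the action}
Let $j\geq 1$ and $\sigma\in\II^j_n$. By Lemma \ref{l:exact} there are unique functionals $\st_{w,g}\in\PP_g^{*}$ such that
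\begin{equation}\label{eq:tilde}
\sigma_{\ell_w^2g}=\st_{w,g}\circ\nu_w,\qquad\text{namely}\qquad
\st_{w,g}(\psi)=\sigma_{\ell_w^2g}(\eta\wedge\mu_w\psi).
\end{equation}
They are regular in $(w,g)$ for $w\neq 0$, and hence polynomial. By (\ref{eq:hom}), $\st$ is homogeneous of degree $n-j$ in $w$, and for fixed $w$ it has weight $n-1$. In other words, $\st\in V_{n-j}\otimes\MM^{j-1}_{n-1}$.

\begin{lemma}\label{l:cusp}
If $j\geq 2$, then $\st_{w,g}$ is divisible by $g(w)^2$.
\end{lemma}
\begin{proof}
The polynomial $g(w)$ in $(w,g)$ is irreducible, and at a general point of its zero set $w$ is a simple root of $g$. It is enough to show that $\st$ vanishes to second order along a transversal curve through each such point $(w_0,g_0)$. Since $\II^j_n$ is stable under $\SL_2$, we may assume that $w_0=(0,1)$ and $g_0=xh(x)$ with $h(0)\neq 0$. Take
\[
w_t=(t,1),\qquad g_t=(x+2t)h,\qquad f_t=\ell_{w_t}^2g_t=(x^3-3t^2x+2t^3)h .
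\]
This curve is transversal because $g_t(w_t)=3t\,h(t)$. Note that $f_t=f_0+O(t^2)$.

We claim that $\sigma_{f_0}=0$. For $\xi\in\ext V_{j-2}$ let $\psi(t)=e^{K_{g_t}}\wedge\xi$ and $\phi(t)=\mu_{w_t}\psi(t)$. A dot will denote the derivative at $t=0$. Differentiating $R\phi(t)=f_t\otimes\phi(t)$ and using $\dot f=0$, we get $\dot\phi\in\PP_{f_0}$. The functional $\sigma$ kills $\phi(t)_n$ for all $t$, so $\sigma_{f_0}(\dot\phi)=0$. For every $m$ we have
\[
\dot\phi_m=x_1\cdots x_m\,\dot\psi_m-\sum_{a=1}^m\Bigl(\prod_{b\neq a}x_b\Bigr)\psi(0)_m .
\]
Setting $x_1=0$ and dividing by $x_2\cdots x_m$, we obtain
\[
\nu_{w_0}\dot\phi=-\iota_{w_0}\psi(0).
\]
Here $\psi(0)$ is an arbitrary element of $\PP_{g_0}$. Thus $\iota_{w_0}$ maps $\PP_{g_0}$ into itself, and $\st_{w_0,g_0}$ vanishes on its image. By Lemma \ref{l:simple} this image is all of $\PP_{g_0}$. Hence $\st_{w_0,g_0}=0$, and the claim follows from (\ref{eq:tilde}).

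Since $\sigma$ is polynomial in $f$, the claim gives $\sigma_{f_t}=O(t^2)$. The second formula in (\ref{eq:tilde}), with $\eta=y^{j-1}$, now shows that $\st_{w_t,g_t}=O(t^2)$.
\end{proof}

For $j=1$ the form $g$ is a scalar, and we allow negative powers of it. Accordingly we put $\II^0=\CC[g^{\pm1}]\supset\MM^0$, with $g$ of weight two. Thus $\II^0_n$ is one-dimensional for every even $n\in\mathbb Z$, and it is zero for odd $n$. For all $j\geq 1$ define
\[
(\rho\sigma)_{w,g}=g(w)^{-2}\,\st_{w,g}.
\]

\begin{propos}\label{p:rho}
Let $j\geq 1$ and $p=n+4-5j$. Then $\rho$ is an $\SL_2$-equivariant map
\[
\rho:\II^j_n\rightarrow V_p\otimes\II^{j-1}_{n-5},\qquad\text{and}\qquad\Ker\rho=\delta_j\,\MM^j_{p-3j}.
\]
\end{propos}
\begin{proof}
The factor $g(w)^2$ has degree $4j-4$ in $w$ and weight $4$. So $\rho\sigma$ has degree $n-j-(4j-4)=p$ in $w$, and it has weight $n-5$.

Let $j\geq 2$. For $(vw)\neq 0$, Lemma \ref{l:comm} gives
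\[
0=\sigma_{\ell_v^2\ell_w^2h}\circ\mu_v=(wv)\,\st_{w,\ell_v^2h}\circ\mu_v\circ\nu_w .
\]
Since $\nu_w$ is surjective, $(\rho\sigma)_{w,\ell_v^2h}\circ\mu_v=0$ whenever $(vw)h(w)\neq 0$. By continuity this holds for all $v$ and $h$. So $\rho\sigma$ takes values in $\II^{j-1}$.

By (\ref{eq:tilde}), $\rho\sigma=0$ if and only if $\sigma$ vanishes on $D$, that is, if and only if $\sigma\in\delta_j\MM^j$. Every such section belongs to $\II^j$. Finally, $\delta_j$ has weight $8j-4$, and $n-8j+4=p-3j$.
\end{proof}

The number $p$ is the same for $(n,j)$ and for $(n-5,j-1)$. For $j\geq 2$ we can therefore form
\[
1\otimes\rho:\;V_p\otimes\II^{j-1}_{n-5}\rightarrow V_p\otimes V_p\otimes\II^{j-2}_{n-10}.
\]
We call an element of the target \emph{symmetric} if it is fixed by the exchange of the two factors $V_p$.

\begin{propos}\label{p:image}
Let $j\geq 1$ and $p=n+4-5j\geq 0$.
\begin{itemize}
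\item[(i)] If $j=1$, then $\rho:\II^j_n\rightarrow V_p\otimes\II^{j-1}_{n-5}$ is surjective.
\item[(ii)] If $j\geq 2$, then $\tau\in V_p\otimes\II^{j-1}_{n-5}$ lies in the image of $\rho$ if and only if $(1\otimes\rho)\tau$ is symmetric.
\end{itemize}
\end{propos}
\begin{proof}
(i) The target is zero unless $p$ is even, so let $p$ be even. Write $\eta_0\in W^1_1=V_0$ for the constant function $1$ of one variable. The fibre $\PP_f$ has the basis $e^{K_f}$, $\eta_0\wedge e^{K_f}$. For $f=\ell_w^2g$ the first vector spans $\mu_w\PP_g$. Given $P\in\CC[V_2]$ of degree $p/2$, let $\sigma$ take the values $0$ and $P(f)$ on the two basis vectors. Then $\sigma\in\II^1_n$ and $\rho\sigma=P(\ell_w^2)\,g^{p/2-2}$. Every form of degree $p$ in $w$ can be written as $P(\ell_w^2)$.

(ii) For any $\tau$ consider
\[
s(w,g)=g(w)^2\,\tau_{w,g}\circ\nu_w\;\in\;\PP^{*}_{\ell_w^2g}=(\ext V_{j-1})^{*}.
\]
By Lemma \ref{l:exact} this is a vector-valued regular function on $(\CC^2\setminus\{0\})\times V_{2j-2}$, and it is divisible by $g(w)^2$. By (\ref{eq:hom}) we have $\nu_{tw}\phi=t^{j-1}(t^{-1}\cdot\nu_w\phi)$. Hence
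\[
s(tw,t^{-2}g)=t^{4j-8}\,t^{p}\,t^{5-n}\,t^{j-1}\,s(w,g)=s(w,g).
\]
So $s$ satisfies conditions (a) and (c) of Lemma \ref{l:descent}. For $(vw)\neq 0$ and $h\neq 0$, the definition of $\rho$ gives
\[
s(w,\ell_v^2h)=(vw)^4\,h(v)^2h(w)^2\;\bigl((1\otimes\rho)\tau\bigr)_{w,v,h}\circ\nu_v\nu_w .
\]
The map $\nu_v\nu_w$ is surjective, and it is symmetric in $v$ and $w$ by Lemma \ref{l:comm}. Therefore condition (b) holds if and only if $(1\otimes\rho)\tau$ is symmetric.

If $\tau=\rho\sigma$, then $s(w,g)=\sigma_{\ell_w^2g}$, and (b) holds. Conversely, suppose that (b) holds. Applying Lemma \ref{l:descent} to each coordinate of $s$, we find $\sigma\in\MM^j$ with $\sigma_{\ell_w^2g}=s(w,g)$. By (\ref{eq:hom}) we have $s(w,t^2g)(t\cdot\phi)=t^ns(w,g)(\phi)$, so we may replace $\sigma$ by its component of weight $n$. Since $\nu_w\mu_w=0$, we get $\sigma\in\II^j_n$, and $\rho\sigma=\tau$.
\end{proof}

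\subsection{Freeness of the action}\label{sec:free}
Fix $p\geq 0$, and put
\[
H=\bigoplus_{j\geq 0}H^j,\qquad H^j=\bigl(\II^j_{p+5j-4}\bigr)^{*}.
\]
The transposes of the maps $\rho$ are maps $V_p^{*}\otimes H^{j-1}\rightarrow H^j$. Thus every element of $V_p^{*}$ acts on $H$ as an operator of degree one. We call these operators \emph{bosons}, and write $B(w)$ for the boson given by evaluation at $w$.

\begin{propos}\label{p:free}
The bosons commute, and $H$ is a free graded module over $\Sym V_p^{*}$. For every $i\geq 0$, the component of degree $i$ of $H/V_p^{*}H$ is isomorphic to $W^i_{p-3i}$ as an $\SL_2$-module.
\end{propos}
\begin{proof}
By Proposition \ref{p:image}, $(1\otimes\rho)\rho\sigma$ is always symmetric. This says that the bosons commute. The same proposition says that
\[
\II^j_n\rightarrow V_p\otimes\II^{j-1}_{n-5}\rightarrow\ext^2V_p\otimes\II^{j-2}_{n-10}\qquad(n=p+5j-4)
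\]
is exact in the middle for all $j\geq 1$, where $\II^{-1}=0$. The transposed sequence is the piece
\[
\ext^2V_p^{*}\otimes H^{j-2}\rightarrow V_p^{*}\otimes H^{j-1}\rightarrow H^j
\]
of the Koszul complex of $H$. Hence $\Tor_1^{\Sym V_p^{*}}(H,\CC)=0$. A non-negatively graded module over a polynomial ring with this property is free.

For $i\geq 1$, the component of degree $i$ of $H/V_p^{*}H$ is dual to $\Ker\rho=\delta_i\MM^i_{p-3i}$. By (\ref{eq:dual}) it is isomorphic to $W^i_{p-3i}$. For $i=0$, both $H^0$ and $W^0_p$ are the trivial module if $p$ is even, and both are zero if $p$ is odd.
\end{proof}

\section{The Minimal Generators}\label{s:gen}

\subsection{The decomposition of the space of generators}
Let $n\geq 3$, $j=d-n+2$ and $p=n+4-5j$. There are four cases.

If $j<0$, then $J_d=0$, and the sum in (\ref{eq:main}) is empty.

If $j=0$, then $J_{d-1}=0$ and $J_d\cong W^0_n$. This is the trivial module for even $n$ and zero for odd $n$, in agreement with (\ref{eq:main}).

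If $j\geq 1$ and $p<0$, then both the target and the kernel of $\rho$ in Proposition \ref{p:rho} are zero. So $J_d/S_1J_{d-1}=0$ by (\ref{eq:I}). The sum in (\ref{eq:main}) is again empty.

If $j\geq 1$ and $p\geq 0$, then $J_d/S_1J_{d-1}\cong H^j$ by (\ref{eq:I}). Choose a graded $\SL_2$-stable complement to $V_p^{*}H$ in $H$. Proposition \ref{p:free} gives
\[
H^j\cong\bigoplus_{i=0}^j\Sym^{j-i}V_p^{*}\otimes W^i_{p-3i},
\]
and the last factor is described by (\ref{eq:pf}).

This proves our main result.

\begin{theor}\label{t:main}
Let $J\subset S=\CC[V_n]$ be the ideal of binary forms of degree $n\geq 3$ with a root of multiplicity at least three. For an integer $d$ put $j=d-n+2$ and $p=6n-6-5d$. Then, as $\SL_2$-modules,
\[
J_d/S_1J_{d-1}\;\cong\;\bigoplus_{i=0}^{j}\;\bigoplus_{\substack{a,b\geq 0\\ 2a+b=p-3i}}
\Sym^{j-i}V_p\otimes \Sym^{a}V_{2i}\otimes \ext^{b}V_{i-1}.
\]
In particular, the number of minimal generators of degree $d$ is
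\[
\sum_{i=0}^{j}\;\sum_{\substack{a,b\geq 0\\ 2a+b=p-3i}}\binom{p+j-i}{j-i}\binom{2i+a}{a}\binom{i}{b}.
\]
\end{theor}

\begin{corol}
The ideal $J$ has a minimal generator of degree $d$ if and only if
\[
2\left\lfloor\frac{n-1}{2}\right\rfloor\leq d\leq\frac{6(n-1)}{5}\qquad\text{and}\qquad 5d\neq 6n-7 .
\]
If $n\equiv 1\pmod 5$, there is exactly one generator of the top degree $6(n-1)/5$, and it can be taken to be an invariant.
\end{corol}
\begin{proof}
For $j=0$ there is a generator exactly when $n$ is even. Let $j\geq 1$. If $p\geq 0$ is even, the summand with $i=0$ is non-zero. If $p\geq 3$ is odd, the summand with $i=1$ is non-zero. If $p<0$ or $p=1$, all summands vanish. If $p=0$, the only summand is $\Sym^jV_0=\CC$.
\end{proof}

\begin{example}
In the table below, $d^{\,k}$ stands for $k$ minimal generators of degree $d$. The entries for $n\leq 7$ agree with \cite[Table 1]{LS}.
\[
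\renewcommand{\arraystretch}{1.2}
\begin{array}{r|l@{\qquad\quad}r|l}
n&\text{generators}&n&\text{generators}\\ \hline
3&2^{3}&10&8^{1},\ 9^{10},\ 10^{20}\\
4&2^{1},\ 3^{1}&11&10^{21},\ 11^{18},\ 12^{1}\\
5&4^{6}&12&10^{1},\ 11^{15},\ 12^{50}\\
6&4^{1},\ 5^{3},\ 6^{1}&13&12^{28},\ 13^{50},\ 14^{10}\\
7&6^{10}&14&12^{1},\ 13^{21},\ 14^{105},\ 15^{10}\\
8&6^{1},\ 7^{6},\ 8^{6}&15&14^{36},\ 15^{110},\ 16^{50}\\
9&8^{15},\ 9^{4}&16&14^{1},\ 15^{28},\ 16^{196},\ 17^{63},\ 18^{1}
\end{array}
\]
For instance, let $n=9$. The generators of degree $8$ form $V_8\oplus\Sym^2V_2$, and those of degree $9$ form $V_3$. So the ideal is generated by the coefficients of three covariants of degree $8$, of orders $8$, $4$ and $0$, and of one covariant of degree $9$ and order $3$.
\end{example}

\subsection{The explicit generators}
For $j=0$ and even $n$, the generator is $\Delta_nK_1^{n/2}$. Up to a constant this is $\Delta_n$ times the Pfaffian of $\bigl(1/(z_az_b)\bigr)$, the Moore--Read polynomial \cite{MR}. For $j\geq 1$ we fix $p\geq 0$ and regard $H^j$ as the quotient of $W^j_{p+5j-4}$ that appears in (\ref{eq:gens}). We need formulas for the bosons and for a basis of the free module $H$.

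Let $j\geq 2$, and let $R_w$ be the residue followed by evaluation at $z=w$. By Proposition \ref{p:pf}, $R_w$ is the derivation of $W^{j-1}$ that sends $K_g$ to $g(w)$ and kills $V_{j-2}$. Choose $\theta\in V_{2j-2}$ and $\eta\in V_{j-1}$ with $\theta(w)=\eta(w)=1$. Every $\psi\in W^{j-1}$ can be written uniquely as $\sum_kK_\theta^k\wedge\psi^{(k)}$ with $R_w\psi^{(k)}=0$. Put
\[
\psi'=\sum_k\frac{K_\theta^{k+2}\wedge\psi^{(k)}}{(k+1)(k+2)},\qquad T_w\psi=\eta\wedge\mu_w\psi' .
\]
Then $R_w^2\psi'=\psi$, and $T_w$ maps $W^{j-1}_{n-5}$ to $W^j_n$. Recall also the constant function $\eta_0\in W^1_1$.

\begin{lemma}\label{l:T}
For $j\geq 2$, the boson $B(w):H^{j-1}\rightarrow H^j$ is induced by $T_w$. For even $p$, the image under $B(w)$ of a basis vector of $H^0$ is the class of $\eta_0\wedge K_{\ell_w^2}^{p/2}$, up to a non-zero factor.
\end{lemma}
\begin{proof}
By the definition of $\PP_g$, multiplication by $g(w)$ on $\MM^{j-1}$ is the transpose of $R_w$ under (\ref{eq:dual}). The components of the fibres span $W^{j-1}_{n-1}$. So for $\sigma\in\II^j_n$, formula (\ref{eq:tilde}) gives
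\[
\sigma(T_w\psi)=\st_w(\psi')=(\rho\sigma)_w(R_w^2\psi')=(\rho\sigma)_w(\psi).
\]
This is the first statement. The second is (\ref{eq:tilde}) for $j=1$ and $g=1$.
\end{proof}

For $i\geq 1$, a \emph{monomial} in $W^i$ means a wedge product of elements $K_{x^ry^{2i-r}}$ and of distinct elements $x^ry^{i-1-r}$, taken in a fixed order. The monomials form a basis of $W^i$. Put
\[
\Omega_i=K_{x^{2i}}^{2i-1}\wedge K_{y^{2i}}^{2i-1}\in W^i_{8i-4}.
\]

\begin{theor}\label{t:explicit}
Let $n\geq 3$, $j=d-n+2\geq 1$ and $p=6n-6-5d\geq 0$. Fix pairwise non-proportional vectors $w_0,\dots,w_p\in\CC^2$, and write $T_c=T_{w_c}$. The following symmetric polynomials lie in $J_d$, and their classes form a basis of $J_d/S_1J_{d-1}$.
\begin{itemize}
\item[(i)] The polynomials
\[
\Delta_n\,T_{c_1}\cdots T_{c_{j-i}}(\Omega_i\wedge u),
\]
where $1\leq i\leq j$, $0\leq c_1\leq\dots\leq c_{j-i}\leq p$, and $u$ is a monomial in $W^i_{p-3i}$.
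\item[(ii)] If $p$ is even, also the polynomials
\[
\Delta_n\,T_{c_1}\cdots T_{c_{j-1}}\bigl(\eta_0\wedge K_{\ell^2}^{p/2}\bigr),\qquad\ell=\ell_{w_{c_j}},
\]
where $0\leq c_1\leq\dots\leq c_j\leq p$.
\end{itemize}
\end{theor}
\begin{proof}
Under (\ref{eq:dual}), the monomials of $W^i$ are dual, up to non-zero factors, to the monomial basis of $\MM^i$. By Section \ref{sec:disc}, $\Omega_i$ corresponds to the leading monomial of $\delta_i$. Let $m$ run over the monomials of $\MM^i_{p-3i}$. Then the pairing between the elements $\Omega_i\wedge u$ and the sections $\delta_im$ is triangular, with non-zero diagonal entries. Since the sections $\delta_im$ form a basis of $\Ker\rho$, the elements $\Omega_i\wedge u$ give a basis of the component of degree $i$ of $H/V_p^{*}H$.

By Proposition \ref{p:free}, these elements for all $i\geq 1$, together with a basis of $H^0$, generate $H$ freely over $\Sym V_p^{*}$. The evaluations at $w_0,\dots,w_p$ form a basis of $V_p^{*}$. So a basis of $H^j$ is obtained by applying monomials in $B(w_0),\dots,B(w_p)$ to the free generators. Lemma \ref{l:T} and (\ref{eq:WJ}) turn this basis into the list above.
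\end{proof}

\end{document}
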